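# Rationality and rigidity of holomorphic isometries from the ball into bounded symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Ω be an irreducible bounded symmetric domain of rank at least two, with root multiplicity $a$. We prove that every holomorphic isometry $\mathbb B^n\to\Omega$ with isometric constant $k$ is rational if $n\ge ak+2$. There is no restriction on the codimension, and for $k=1$ the bound is sharp for every Ω. For $k=1$ we then show that, above an explicit dimension, every isometry is a linear slice of Mok's embedding. This dimension is optimal for all domains of types I and III; for Siegel spaces it equals 3, whatever the genus. Outside the Lie balls, such a classification was known only for balls of maximal dimension.

## 1. Introduction

Let $\Omega\subset Z$ be an irreducible bounded symmetric domain of rank $r\ge2$ in its Harish-Chandra realization. Let $h$ be its generic norm and $a,b$ its multiplicities. Thus $a=2,4,1,N-2,6,8$ for the types $I_{p,s}$, $II_m$, $III_r$, $IV_N$, $E_6$, $E_7$. A holomorphic map $F:\mathbb B^n\to\Omega$ is an *isometry with constant $k$* if
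$$F^*\partial\bar\partial\log h(x,x)=k\,\partial\bar\partial\log(1-|z|^2).$$
When no constant is mentioned, $k=1$.

**Known results.**

- Every such map is an algebraic proper embedding (Mok [M1]), and $k\in\{1,\dots,r\}$ (Chan–Mok [CM]). For $n\ge2$, the study of reducible targets reduces to that of irreducible ones [YZ2].
- For $k=1$, Mok [M2] proved that $n\le d:=1+a(r-1)+b$, and constructed an isometry $G:\mathbb B^d\to\Omega$.
- Upmeier, Wang and Zhang [UWZ] gave a formula for $G$ and characterized it by a condition on its second fundamental form.
- Isometries into Lie balls (type IV) are classified in [CM, UWZ, XY]. Some of them are irrational.
- For every other Ω, an isometry with $n=d$ is equivalent to $G$. Yang proved this for $I_{2,s}$, $I_{3,s}$, $E_6$ and $E_7$ (see [DY]), and Ding and Yuan [DY] recently proved it for all classical domains.

Call $F$ a *Mok slice* if $F=g\circ G\circ j$, where $g\in\operatorname{Aut}\Omega$ and $j:\mathbb B^n\to\mathbb B^d$ is a totally geodesic isometry. Chan [Ch, §1] asked whether isometries with $n<d$ are slices of isometries of maximal dimension. We prove three theorems.

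**Theorem A.** *If $n\ge ak+2$, every isometry $\mathbb B^n\to\Omega$ with constant $k$ is rational. For $k=1$ the bound is sharp: every Ω admits irrational isometries from $\mathbb B^n$ for each $n\le a+1$.*

This is an analogue of Forstnerič's rationality theorem for proper maps of balls [F]. It also explains the special role of the Lie balls: they are exactly the domains with $d<a+2$.

**Theorem B.** *Let Ω not be a Lie ball. Every isometry $\mathbb B^n\to\Omega$ with $n\ge n_0$ is a Mok slice, where $n_0$ is given by the following table.*

| Ω | $I_{2,s}$, $s\ge3$ | $I_{p,s}$, $3\le p\le s$ | $II_m$, $m\ge5$ | $III_r$, $r\ge3$ | $E_6$ | $E_7$ |
|---|---|---|---|---|---|---|
| $d$ | $s+1$ | $p+s-1$ | $2m-3$ | $r$ | 11 | 17 |
| $n_0$ | 4 | $s+1$ | $m+2$ | 3 | 10 | 14 |

*In types I and III, for each $n<n_0$ there is an isometry that is not a Mok slice.*

This answers Chan's question completely in types I and III. The case $n=d$ recovers the theorem of Yang and Ding–Yuan, which we do not use. In type I we also find the form of all exceptions with $n\ge4$.

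**Theorem C.** *Let $F:\mathbb B^n\to I_{p,s}$, $n\ge4$, be an isometry that is not a Mok slice. After transposing if necessary, $p\ge3$ and $s\ge n$, and up to automorphisms*
$$F(\zeta,v)=\big(f(\zeta)\ \ \ \lambda(\zeta)v\big),\qquad \zeta\in\mathbb C,\quad v\in\mathbb C^{1\times(n-1)}.$$
*Here $f:\mathbb B^1\to I_{p,s-n+1}$ and $\lambda:\mathbb B^1\to\mathbb C^{p\times1}$ are rational and satisfy*
$$\det(I-ff^*)=1-|\zeta|^2,\qquad \lambda^*(I-ff^*)^{-1}\lambda=(1-|\zeta|^2)^{-1}.\tag{1}$$
*Conversely, every such pair $(f,\lambda)$ defines an isometry.*

We do not enumerate the solutions of (1), and we do not claim that $n_0$ is optimal for $II_m$, $E_6$ or $E_7$.

**Method.** We continue $F$ algebraically and count the singular values larger than 1 on each branch. A Levi form computation forces every branch back into Ω, where there is room for only one. For $k=1$, the same count shows that the continued image stays at bounded distance from the cone of rank-one elements. This gives a differential system, which we integrate.

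Algebraic continuation was combined with boundary geometry for products of balls in [YZ1]. The irreducible incidence divisor of §3 also appears in [YZ2]. The system in §4 is related to Schur rigidity of Schubert varieties [RT].

## 2. Preliminaries

We regard $Z$ as a Hermitian Jordan triple, with minimal tripotents of length one. See [L] and [UWZ, §§1–2] for the standard facts below. Let $K$ be the identity component of the linear automorphism group of Ω, with Lie algebra $\mathfrak k$.

**Singular values.** Every $x\in Z$ can be written as $\sum\sigma_ic_i$, where $c_1,\dots,c_r$ is a frame and $\sigma_1\ge\dots\ge\sigma_r\ge0$. The functions $\sigma_i$ are Lipschitz, and
$$\Omega=\{\sigma_1<1\},\qquad h(x,x)=\prod(1-\sigma_i^2).$$
Hence *the order of vanishing of $h$ at $(x,x)$ is the number of singular values of $x$ equal to 1.*

The action of $K$ on $Z$ is the isotropy representation of a symmetric space, and its Cartan subspaces are the real spans of frames. Given $x,\dot x\in Z$, the component of $\dot x$ normal to $\mathfrak kx$ lies in a common Cartan subspace with $x$. So the frame can be chosen so that
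$$x=\sum\sigma_ic_i,\qquad \dot x\in\mathfrak kx+\sum A_ic_i,\qquad A_i=\operatorname{Re}\langle\dot x,c_i\rangle.\tag{2}$$
For real $\tau$, the singular values of $x+\tau\dot x$ are then $|\sigma_i+\tau A_i|+O(\tau^2)$.

**The generic norm.** For $x,y\in\Omega$,
$$|h(x,y)|^2\ge h(x,x)h(y,y),\quad\text{with equality only if }x=y.\tag{3}$$
Indeed, the ratio of the two sides is invariant under automorphisms, and the case $y=0$ is clear.

A frame gives an orthogonal decomposition
$$Z=\bigoplus_i\mathbb Cc_i\oplus\bigoplus_{0\le i<l\le r}Z_{il},$$
with $\dim Z_{il}=a$ for $i\ge1$ and $\dim Z_{0l}=b$. Write $\xi=\xi'+\sum\xi_{il}$, where $\xi'=\sum\xi_ic_i$, and put $\xi_{li}=\xi_{il}$. At a diagonal point $x=\sum x_ic_i$, put $t_i=1-|x_i|^2$ and $t_0=1$. There the function $h(x,x)$ satisfies
$$\partial_\xi h=\partial_{\xi'}h,\qquad
\partial_\xi\bar\partial_\xi h=\partial_{\xi'}\bar\partial_{\xi'}h-\sum_{i<l}\|\xi_{il}\|^2\prod_{m\ne i,l}t_m.\tag{4}$$
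For $x\in\Omega$ this follows from the formulas
$$-\partial_\xi\log h=\sum\xi_i\bar x_i/t_i,\qquad -\partial_\xi\bar\partial_\xi\log h=\langle B(x,x)^{-1}\xi,\xi\rangle,$$
since the Bergman operator $B(x,x)$ acts on $Z_{il}$ by $t_it_l$. The identities (4) are polynomial, so they hold at all diagonal points.

**The cone.** Let $C=\{\sigma_2=0\}$ be the cone of elements of rank at most one. A minimal tripotent $c$ gives Peirce coordinates
$$x=(u,v,y)\in\mathbb Cc\oplus Z^1\oplus Z^0.$$
Put $Q(v)=Q_vc\in Z^0$ and $Q(v,w)=Q(v+w)-Q(v)-Q(w)$. Where $u\ne0$, the cone $C$ is given by $y=Q(v)/u$. Mok's embedding is
$$G(u,v)=\big(u,\ v,\ Q(v)/(1+u)\big).$$
It maps $\mathbb B^d$ isometrically onto $\Omega\cap(-c+C)$ [UWZ, §2].

In the minimal projective embedding of the compact dual, $h$ is induced by a Hermitian form, and $q+C$ is the affine part of the union of the lines through $q$. In particular, the sets $\Omega\cap(q+C)$ depend equivariantly on $q\in\overline\Omega$.

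**Lemma 1.** *An isometry whose image lies in $q+C$ for some $q\in\overline\Omega$ is a Mok slice.*

*Proof.* If $q\in\Omega$, move it to 0. On $C$ we have $h(x,x)=1-\|x\|^2$, so $F$ is an isometry into the Euclidean unit ball of $Z$ with its hyperbolic metric. By Calabi rigidity [Ca], its image is open in an affine subspace $S\subset C$. The linear span of $S$ also lies in $C$. We may therefore replace $q$ by a point of $S\cap\partial\Omega$.

So let $q\in\partial\Omega$, and take a line $q+\tau\xi$, $\xi\in C$, that meets Ω. On this line $h=2\operatorname{Re}(\beta\tau)+\beta'|\tau|^2$. This function is not identically zero and has infinitely many zeros, so $\beta\ne0$. Thus exactly one singular value of $q$ equals 1.

Such boundary points form one orbit of $\operatorname{Aut}\Omega$, so we may take $q=-c$. Then $G^{-1}\circ F$ is an isometry between balls, and is totally geodesic by [Ca]. ∎

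## 3. Rationality

We prove the first assertion of Theorem A. Let $F$ have constant $k$, with $n\ge ak+2$. Polarization gives
$$h(F(z),F(z'))=\gamma(z)\overline{\gamma(z')}\,(1-\langle z,z'\rangle)^k,\tag{5}$$
where $\gamma(z)=h(F(z),F(0))/h(F(0),F(0))^{1/2}$.

The Zariski closure of the graph of $F$ in $\mathbb C^n\times Z$ is irreducible of dimension $n$. Remove the part lying over a suitable algebraic hypersurface $\Delta\subset\mathbb C^n$. We obtain a connected finite unramified covering
$$\pi:M\to\mathbb C^n\setminus\Delta$$
on which $\gamma$ is regular and nowhere zero. Identity (5) continues to $M\times M$. Local sections of $\pi$ give the *branches* of $F$. By (3) and (5),
$$(z,x)\in M\cap(\mathbb B^n\times\Omega)\quad\Longrightarrow\quad x=F(z).\tag{6}$$

Fix $z_0\in\partial\mathbb B^n\setminus\Delta$. One branch near $z_0$ extends $F$; call it principal. We show that it is the only branch.

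**Step 1. On every branch, exactly $k$ singular values equal 1 along the sphere near $z_0$.**

For the principal branch, the Schwarz–Pick lemma gives $1-\sigma_1(F(\tau z))\ge\mathrm{const}\cdot(1-\tau)$ for $|z|=1$ and $0<\tau<1$. Each factor $1-\sigma_i^2$ that vanishes at $\tau=1$ is therefore comparable to $1-\tau$. By (5) there are exactly $k$ such factors.

For the other branches, let $\bar M$ be the conjugate variety and consider
$$\mathcal D=\{((z,x),(z',x'))\in M\times\bar M:\ \langle z,z'\rangle=1\}.$$
This hypersurface is smooth, and its projection to $\bar M$ is a submersion. A general fibre is the preimage under $\pi$ of a general hyperplane. It is irreducible by Bertini's theorem [La, Theorem 3.3.1], since $n\ge2$. Hence $\mathcal D$ is irreducible.

The condition that $h$ vanish to order at least $k$ at $(x,x')$ is Zariski closed on $\mathcal D$. It holds at the diagonal points given by the principal branch over an open piece of the sphere. These form a totally real submanifold of real dimension $2n-1=\dim_{\mathbb C}\mathcal D$. So the condition holds on all of $\mathcal D$. By (5), the order is also at most $k$. This proves Step 1.

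Now let $f$ be any branch near $z_0$. Choose a frame as in (2) for $x=f(z_0)$ and $\dot x=df_{z_0}(z_0)$. Put
$$I=\{i:\sigma_i=1\},\qquad j=\#\{i:\sigma_i>1\}.$$
Then $|I|=k$. Moreover $A_i\ne0$ for $i\in I$, because $h(f(\tau z_0),f(\tau z_0))$ vanishes to order exactly $k$ at $\tau=1$.

**Step 2. If $(z,x)\in M$ and $|z|>1$, exactly $k$ singular values of $x$ exceed 1.**

Let $O=\{|z|>1\}\setminus\Delta$, a connected set. By (5), the number in question is locally constant on $\pi^{-1}(O)$.

Since $n\ge2$, the affine lines missing the closed ball form a nonempty open set. By Bertini's theorem, one of them has connected preimage in $M$. Every component of $\pi^{-1}(O)$ meets this preimage, so $\pi^{-1}(O)$ is connected.

For the principal branch, $j=0$ and $A_i>0$ for all $i\in I$, since $f(\tau z_0)\in\Omega$ for $\tau<1$. So the number is $k$.

In particular, $j\le k$ for every branch.

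**Step 3. For every branch and every $m\in I$, we have $A_m>0$.**

Let $h_0=\prod_{i\notin I}(1-\sigma_i^2)\ne0$, and define a real polynomial on $Z$ by
$$\rho=\operatorname{Re}\Big[(-1)^kh_0^{-1}\Big(\prod_{i\in I\setminus\{m\}}\partial_{c_i}\Big)h\Big].$$
By Step 1, $\rho\circ f$ vanishes on the sphere near $z_0$. So $\rho\circ f=\phi\cdot(|z|^2-1)$ with $\phi$ smooth.

Differentiate (4) in the directions $c_i$, $i\in I\setminus\{m\}$, and evaluate at $x$. In the sum in (4), a term survives only if its product omits $t_m$ and contains all the other $t_i$ with $i\in I$. On the diagonal subspace, $\rho$ equals $-t_m$ times a function with value 1 at $x$. Therefore, at $x$,
$$\partial_\xi\rho=\xi_m,\qquad \partial_\xi\bar\partial_\xi\rho=\sum_{l\notin I}\frac{\|\xi_{ml}\|^2}{t_l}\quad\text{if }\xi_m=0.$$
The sum includes $l=0$.

The first formula gives $\phi(z_0)=A_m$. It also shows that $\xi=df_{z_0}(\zeta)$ has $\xi_m=0$ whenever $\zeta\perp z_0$. The second formula then gives
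$$A_m|\zeta|^2=\sum_{l\notin I}\frac{\|\xi_{ml}\|^2}{t_l}\qquad(\zeta\perp z_0).\tag{7}$$
Exactly $j$ denominators are negative, and the corresponding spaces $Z_{ml}$ have total dimension $aj\le ak<n-1$. Choose $\zeta\ne0$ for which those components of $\xi$ vanish. Then $A_m\ge0$, and hence $A_m>0$.

**Conclusion.** By Step 3, $f(\tau z_0)$ has $j+k$ singular values larger than 1 when $\tau$ is slightly larger than 1. Step 2 gives $j=0$. Hence $f(\tau z_0)\in\Omega$ when $\tau$ is slightly smaller than 1. This holds for every branch, so (6) shows that $\pi$ has degree one. Thus $F$ is rational. ∎

**From now on $k=1$ and $n\ge a+2$.** Let $S\subset Z$ be the Zariski closure of $F(\mathbb B^n)$. Write $T$ for the tangent space of $F(\mathbb B^n)$ at a point $F(z)$.

**Corollary 2.**

1. *$S\subset C+\overline\Omega$.*
2. *For a dense open set of pairs $(z,c)$, with $z\in\mathbb B^n$ and $c$ a minimal tripotent, $du|_T\ne0$ and $(du,dv)|_T$ is injective.*

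*Proof.* By Step 2, $\sigma_2\le1$ on a dense subset of $S$, hence on $S$. So $x-\sigma_1c_1\in\overline\Omega$ for all $x\in S$.

For the second claim, take the principal branch at $z_0$ and $c=c_m$. Then $du(\dot x)\ne0$. On $df(z_0^\perp)$, the form $du$ vanishes and $dv$ is injective by (7). So the claim holds at nearby interior points, and generically by real analyticity. ∎

## 4. A criterion for being a Mok slice

For orthogonal minimal tripotents $c,c'$, let
$$J=\mathbb Cc\oplus Z_{12}\oplus\mathbb Cc'$$
be the Peirce 2-space of $c+c'$. It is a spin factor of dimension $a+2$, and $C\cap J$ is a nondegenerate quadric cone. These spaces $J$ form one $K$-orbit.

The Peirce projection $P_J$ preserves $\overline\Omega$. It also preserves $C$, being a limit of elements of $K^{\mathbb C}$. Hence
$$P_J(S)\subset(C\cap J)+(\overline\Omega\cap J).\tag{8}$$
The right side is closed. It contains no affine hyperplane of $J$, since its directions at infinity lie on the quadric. The image of a dominant algebraic map is dense in the Euclidean topology, so
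$$P_J(T)\ne J\quad\text{for every }J\text{ and every tangent space }T.\tag{9}$$

Fix $c$. As $c'$ runs through the minimal tripotents of $Z^0$, the functionals $\epsilon=\langle\cdot,c'\rangle$ form a projective manifold $Y\subset\mathbb P((Z^0)^*)$. The quadratic form $\epsilon Q$ on $Z^1$ has rank $a$. The quotients
$$\mathcal E_\epsilon=Z^1/\ker(\epsilon Q)$$
form a holomorphic vector bundle $\mathcal E$ on $Y$, with a nondegenerate quadratic form with values in a line bundle. Write $v_\epsilon$ for the class of $v$. Then $P_J$ is the map $(u,v,y)\mapsto(u,v_\epsilon,\epsilon(y))$, and $C\cap J$ has the equation $u\,\epsilon(y)=\epsilon Q(v)$.

The standard Peirce decompositions give the following table. Here $\mathcal U$ is the tautological subbundle and $\mathcal Q$ the tautological quotient bundle.

| Ω | $Z^1$ | $Y$ | $\mathcal E$ |
|---|---|---|---|
| $I_{p,s}$, $p,s\ge3$ | $\mathbb C^{p-1}\oplus\mathbb C^{s-1}$ | $\mathbb P^{p-2}\times\mathbb P^{s-2}$ | $\mathcal O(1,0)\oplus\mathcal O(0,1)$ |
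| $II_m$, $m\ge5$ | $\mathbb C^2\otimes\mathbb C^{m-2}$ | $\mathrm{Gr}(2,m-2)$ | $\mathbb C^2\otimes\mathcal U^*$ |
| $III_r$, $r\ge3$ | $\mathbb C^{r-1}$ | $\mathbb P^{r-2}$ | $\mathcal O(1)$ |
| $E_6$ | $\Lambda^2\mathbb C^5$ | $\mathbb P^4$ | $\Lambda^2\mathcal Q$ |
| $E_7$ | half-spinors $\mathbb C^{16}$ | 8-dimensional quadric | rank 8 spinor bundle |

In each case $\dim Y=d-1-a$, and two further facts hold.

**(E1)** $H^0(Y,\mathcal E)=Z^1$. This is the Borel–Weil theorem.

**(E2)** Every self-adjoint global endomorphism of $\mathcal E$ is a scalar.

To see (E2), recall that irreducible homogeneous bundles are stable, hence simple [U]. This covers the last three rows. In type I, $\operatorname{End}\mathcal E=\mathbb C^2$, and the adjoint interchanges the two factors. In type II, $\operatorname{End}\mathcal E=\operatorname{End}\mathbb C^2$, and the adjoint is the symplectic adjoint, which fixes only scalars.

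Call $\epsilon$ *bad* for $T$ if $(du,dv_\epsilon):T\to\mathbb C\oplus\mathcal E_\epsilon$ is not onto, and *good* otherwise.

**Proposition 3.** *Let Ω be in the table. Suppose that for some pair $(z,c)$, the map $(du,dv)|_T$ is injective and the bad set has codimension at least two in $Y$. Then $F$ is a Mok slice.*

*Proof.* The hypotheses persist on a small connected neighbourhood of $F(z)$ in $F(\mathbb B^n)$. We work there.

*The tangent spaces.* For good $\epsilon$, (9) shows that $P_J(T)$ is a hyperplane of $J$. We claim that it is tangent to $C\cap J$.

Let $\xi\in J$ be a nonzero normal vector to this hyperplane. Since $n\ge a+2$, there is a nonzero $t\in T\cap\ker P_J$. For $X\in\mathfrak k$, the maps $P_Je^{\tau X}|_T$ have rank at most $a+1$ by (9), with equality at $\tau=0$. Differentiating at $\tau=0$ gives $P_JXt\in P_J(T)$. Thus $t\perp\mathfrak k\xi$.

If $\xi$ had rank two, the complex span of $\mathfrak k\xi$ would be the sum of the Peirce 2- and 1-spaces of $c+c'$. Then $t$ would lie in $Z^0$, contradicting the injectivity of $(du,dv)$. So $\xi$ has rank one. Its orthogonal complement in $J$ is the tangent space of $C\cap J$ at a complementary tripotent, which proves the claim.

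Since $\epsilon$ is good, the point of tangency has $u\ne0$. Normalize it by $u=1$. We obtain a unique $w_\epsilon\in\mathcal E_\epsilon$ such that
$$\epsilon(dy)=\epsilon Q(w_\epsilon,dv)-\epsilon Q(w_\epsilon)\,du\quad\text{on }T.$$
This $w_\epsilon$ is a holomorphic section of $\mathcal E$ off the bad set. By Hartogs' theorem and (E1), it comes from a vector $w\in Z^1$. The vector $w$ is determined by finitely many $w_\epsilon$, so it depends holomorphically on the point. Hence
$$dy=Q(w,dv)-Q(w)\,du.\tag{10}$$

*Integration.* Put $\theta=dv-w\,du$. The exterior derivative of (10) is $Q(dw\wedge\theta)=0$. For good $\epsilon$, the $a$ components of $\theta_\epsilon$ are linearly independent. Cartan's lemma gives $dw_\epsilon=\mu_\epsilon\theta_\epsilon$ for a unique self-adjoint endomorphism $\mu_\epsilon$ of $\mathcal E_\epsilon$. By Hartogs' theorem and (E2),
$$dw=\mu\theta$$
for a scalar holomorphic function $\mu$.

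Differentiating again gives $(d\mu+\mu^2du)\wedge\theta=0$. The form $\theta$ has at least $n-1\ge2$ independent components, so
$$d\mu=-\mu^2du.$$

If $\mu\equiv0$, then $w$ is constant. By (10), $P_J(S)$ is then dense in an affine hyperplane for good $\epsilon$, contradicting (8). So we may assume that $\mu$ is nowhere zero, and then $d(1/\mu)=du$. Together with (10) and $dw=\mu\theta$, this shows that
$$q=(u,v,y)-\mu^{-1}\big(1,w,Q(w)\big)$$
has zero differential. Thus $q$ is constant and $S\subset q+C$.

*The vertex.* The map $P_J|_T$ has rank $a+1$ for one $J$, hence for a dense set of $J$. For these $J$, the set $P_J(S)$ is dense in the irreducible cone $P_Jq+(C\cap J)$. That cone therefore lies in the right side of (8).

Write $P_Jq=s_1c_1+s_2c_2$ in a frame of $J$, with $s_1\ge s_2\ge0$. The cone contains $s_1c_1+\tau c_2$ for every $\tau$. In the coordinates of this frame, we get
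$$(s_1-u)(\tau-y)=Q(v)$$
for some $(u,v,y)\in\overline\Omega\cap J$ depending on $\tau$. As $\tau\to\infty$ this forces $u\to s_1$, so $s_1\le1$.

By continuity, $P_Jq\in\overline\Omega$ for every $J$. Taking $J$ from a spectral frame of $q$ gives $q\in\overline\Omega$. Lemma 1 completes the proof. ∎

**Proof of Theorem B for types II, III, $E_6$, $E_7$.** Choose $(z,c)$ as in Corollary 2. Let $\Lambda\subset(Z^1)^*$ be the annihilator of $dv(T\cap\ker du)$. It has dimension $d-n$, and $\epsilon$ is bad exactly when $\Lambda\cap\mathcal E_\epsilon^*\ne0$.

For a nonzero $\ell\in(Z^1)^*$, the set $\{\epsilon:\ell\in\mathcal E_\epsilon^*\}$ has dimension at most $\delta$, where:

- $\delta=0$ in type III.
- $\delta=m-4$ in type II, since the 2-plane $\mathcal U_\epsilon$ must contain a given nonzero vector.
- $\delta=2$ for $E_6$, since $\epsilon$ must lie in the kernel of a nonzero skew form on $\mathbb C^5$.
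- $\delta=4$ for $E_7$, since $\epsilon$ must lie in the Clifford annihilator of a nonzero spinor, which is an isotropic subspace of $\mathbb C^{10}$.

The bad set is thus empty or has dimension at most $d-n-1+\delta$. Its codimension is at least two when $n\ge a+\delta+2$. In each case this number is $n_0$, and Proposition 3 applies. ∎

## 5. Type I

We prove Theorem C, which implies the rigidity assertion of Theorem B in type I. Let $Z=\mathbb C^{p\times s}$, with no order imposed on $p$ and $s$, and let $n\ge4$. Assume that $F$ is not a Mok slice.

Below, $\alpha$ denotes a row vector of length $p$ and $\beta$ a column vector of length $s$. Condition (9) says that any four functionals $t\mapsto\alpha_it\beta_j$, $i,j\in\{1,2\}$, are linearly dependent on $T$.

**Step 1. After transposing if necessary, every tangent space $T$ contains a hyperplane $T'$ of matrices with a common one-dimensional column space.**

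Suppose that, generically, both $\dim T\beta\ge3$ and $\dim\alpha T\ge3$. Then $p,s\ge3$. Choose $(z,c)$ generic. Modulo $du$, the components of $dv$ give linear maps
$$L_1:\mathbb C^{p-1}\to T^*/\mathbb C\,du,\qquad L_2:\mathbb C^{s-1}\to T^*/\mathbb C\,du.$$
Both have rank at least two, and their images together span the target. The bad set is $\{L_1\alpha\wedge L_2\beta=0\}$. The loci $L_1\alpha=0$ and $L_2\beta=0$ have codimension at least two. The remaining locus $[L_1\alpha]=[L_2\beta]$ is empty or has codimension $n-2\ge2$. Proposition 3 gives a contradiction.

After transposing if necessary, we therefore have $\dim T\beta\le2$ for all $\beta$ and all $T$. Let $U_\beta\subset T^*$ be the space of functionals $t\mapsto\alpha t\beta$, so that $\dim U_\beta=\dim T\beta$.

Suppose that $U_\beta$ is a plane for generic $\beta$. Any two such planes meet nontrivially, by (9). Planes that meet pairwise either share a line or lie in a 3-space. Ours span $T^*$, so they share a line. Let $T'$ be its annihilator. If instead $\dim U_\beta\le1$ for all $\beta$, let $T'$ be any hyperplane.

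In both cases $\dim T'\beta\le1$ for all $\beta$. An element of $T'$ of rank at least two would then span $T'$, which is impossible. So all nonzero elements have rank one, and evaluation at a generic $\beta$ shows that they have the same column space.

**Step 2. $F$ is linear on a pencil of hyperplanes.**

Give $V=\mathbb C^{p+s}$ the standard Hermitian form $(\,,)$ of signature $(p,s)$, and give its exterior powers the induced forms. Identify $x\in Z$ with the row space of $(I\ \ x)$, so that Ω is the set of positive $p$-planes. The wedge product $\iota(x)$ of these rows satisfies $(\iota(x),\iota(x'))=h(x,x')$.

Let $W$ be the span of the vectors $\iota(F(z))$. By (5), there is a form-preserving linear map
$$\varpi:W\to\mathbb C^{1,n},\qquad\varpi(\iota(F(z)))=\gamma(z)(1,z).$$
It induces the inverse of the birational map $F:\mathbb P^n\dashrightarrow\bar S$, where $\bar S$ is the closure of $S$ in the Grassmannian. Moreover,
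$$\Omega\cap\mathbb P(W)=F(\mathbb B^n).\tag{11}$$
Indeed, for $x$ in the left side, $\varpi\iota(x)$ is a positive vector, hence proportional to $(1,z)$ for some $z\in\mathbb B^n$. Then (3) gives $x=F(z)$.

Call a *leaf* any linear space
$$\{E:H\subset E\subset A\}\subset\bar S,\qquad\dim H=p-1,\quad\dim A=p+n-1.$$
For $t$ of rank one, $\iota(x+t)=\iota(x)+\partial_t\iota(x)$. Hence, by Step 1 and (11), the closure of $x+T'$ is a leaf through each $x\in F(\mathbb B^n)$.

This leaf is unique. Two leaves through $x$ would have tangent spaces that meet nontrivially, so all of $T$ would have a common column space. Then $S=x+T$ by (11), and Lemma 1 would make $F$ a Mok slice.

A leaf meeting Ω spans a nondegenerate subspace of $W$, so $\varpi$ maps it isomorphically onto a hyperplane of $\mathbb P^n$. The leaves form a projective variety, and infinitely many of them meet Ω. Choose an irreducible curve of leaves, some of which meet Ω. Its general member is the closure of the $F$-image of a hyperplane, and these hyperplanes form an irreducible curve in the dual projective space. That curve has degree one, since otherwise a general point of $F(\mathbb B^n)$ would lie on two leaves.

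So the hyperplanes form a pencil. Let $L\subset\mathbb C^{1,n}$ be its axis, of dimension $n-1$. By uniqueness of leaves, $L$ contains no positive vector. Thus $L$ is negative semidefinite, with radical of dimension at most one.

Parametrize the pencil by $\zeta$. The flags $H_\zeta\subset A_\zeta$ depend rationally on $\zeta$. Choose a rational generator $\omega(\zeta)$ of $\Lambda^{p-1}H_\zeta$. Choose rational vectors $\xi_v(\zeta)\in A_\zeta$, linear in $v\in L$, such that
$$\varpi(\omega\wedge\xi_v)=v.$$
We work on a small disc of parameters where these data are regular and the leaves meet Ω.

**Step 3. We may normalize $\omega$ so that**
$$(\omega(\zeta),\omega(\tilde\zeta))=1\quad\text{for all }\zeta,\tilde\zeta.\tag{12}$$

Take $v_1,v_2\in L$ with $(v_i,v_j)=-\delta_{ij}$, and put $\chi=\omega\wedge\xi_{v_1}\wedge\xi_{v_2}$. Pairings of decomposable vectors are determinants of pairings, so the Desnanot–Jacobi identity gives
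$$(\omega(\zeta),\omega(\tilde\zeta))\,(\chi(\zeta),\chi(\tilde\zeta))=\det\big((v_i,v_j)\big)=1.$$
Each factor on the left is a polynomial in $\zeta$ and $\overline{\tilde\zeta}$, divided by a product of one-variable polynomials. By unique factorization, the first factor is a product of one-variable rational functions. It is Hermitian symmetric and positive on the diagonal of our disc, so it equals $\kappa(\zeta)\overline{\kappa(\tilde\zeta)}$ for a rational function $\kappa$. Replace $\omega$ by $\omega/\kappa$ and $\xi_v$ by $\kappa\xi_v$.

**Step 4. The orthogonal projection $e_v$ of $\xi_v(\zeta)$ to $H_\zeta^\perp$ is independent of $\zeta$.**

By linearity we may assume $(v,v)=-1$. Fix $\zeta_0$, and let primes denote derivatives there. By (12), $(\omega',\omega)=(\omega',\omega')=0$.

The first equality allows us to write $\omega=\eta_1\wedge\dots\wedge\eta_{p-1}$, with holomorphic $\eta_i$ that are orthonormal at $\zeta_0$ and satisfy $\eta_i'\perp H$. The second equality then says
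$$\sum_i(\eta_i',\eta_i')=0.$$

Modify $\xi=\xi_v$ by a holomorphic section of $H$ so that $\xi$ and $\xi'$ are orthogonal to $H$ at $\zeta_0$. Then $(\xi,\xi)=-1$ there. Since $\varpi(\omega\wedge\xi)$ is constant, the vector
$$\psi=\omega'\wedge\xi+\omega\wedge\xi'$$
lies in $\ker\varpi$, and so is orthogonal to all of $W$. Pairing it with $\omega\wedge(A\cap H^\perp)\subset W$ shows that $\xi'\in A^\perp$. Pairing it with itself gives
$$0=-\sum_i(\eta_i',\eta_i')-\sum_i|(\eta_i',\xi)|^2+(\xi',\xi').$$

The first sum is zero. The space $A^\perp$ is negative definite, because $A$ contains a positive $p$-plane. Hence $\xi'=0$ and all $(\eta_i',\xi)=0$. The functions $(\xi(\zeta),\eta_i(\zeta))$ therefore vanish to second order at $\zeta_0$, and $de_v=0$ there. Since $\zeta_0$ was arbitrary, $e_v$ is constant.

Thus $v\mapsto e_v$ is an injective linear isometry of $L$ onto a fixed subspace $L'\subset A_\zeta\cap H_\zeta^\perp$.

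**Step 5. The normal form.**

Suppose that all $H_\zeta$ lie in one positive semidefinite $p$-plane. That plane is a point $q\in\overline\Omega$, and every $x\in S$ satisfies $\operatorname{rank}(x-q)\le1$. Lemma 1 then gives a contradiction. This observation excludes two cases.

- *$L'$ contains a nonzero null vector $\ell$.* Then the $H_\zeta$ project to maximal positive subspaces of $\ell^\perp/\ell$. These coincide, by (12) and the equality case of (3) for $I_{p-1,s-1}$. So $H_\zeta\subset H_{\zeta_0}+\mathbb C\ell$.
- *$p=2$.* By (12), the vectors $\omega(\zeta)-\omega(\zeta_0)$ span a totally null subspace of $\omega(\zeta_0)^\perp$. The latter has signature $(1,s)$, so these vectors lie on a null line $\mathbb C\ell$. Again $H_\zeta\subset H_{\zeta_0}+\mathbb C\ell$.

So $p\ge3$ and $L$ is negative definite. Apply automorphisms so that $L=\{(0,0,v)\}$ and $e_v$ is the vector $v$ placed in the last $n-1$ coordinates of $V$. Parametrize the pencil as $L+\mathbb C(1,\zeta,0)$.

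Choose $\eta(\zeta)\in A_\zeta$ with $\varpi(\omega\wedge\eta)=(1,\zeta,0)$. Then $(\eta,e_v)=(\omega\wedge\eta,\omega\wedge e_v)=0$, and
$$F(\zeta,v)=H_\zeta+\mathbb C\big(\eta(\zeta)+e_v\big).$$
In matrix coordinates this is $(f(\zeta)\ \ \lambda(\zeta)v)$, with $f$ and $\lambda$ rational. Since $f$ is nonconstant, it has at least one column, so $s\ge n$. An isometry of $L'^\perp$ arranges $f(0)=0$.

Finally,
$$\det(I-FF^*)=\det(I-ff^*)\big(1-|v|^2\lambda^*(I-ff^*)^{-1}\lambda\big).$$
This equals $1-|\zeta|^2-|v|^2$ exactly when (1) holds. Conversely, (1) also implies $I-FF^*>0$ on $\mathbb B^n$. This proves Theorem C. ∎

## 6. Sharpness

**Irrational isometries.** On a spin factor $J\subset Z$, in suitable coordinates,
$$h(x,x)=1-\|x\|^2+\Big|\tfrac12\sum x_i^2\Big|^2.$$
For $n\le a+1$, consider the known map [CM, UWZ, XY]
$$F(z)=\Big(z,0,\dots,0,\ 1-\sqrt{1-\textstyle\sum z_i^2}\Big)\in J.$$
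Its last coordinate equals $\frac12\sum F_i^2$. Hence $h(F,F)=1-|z|^2$, and $F$ is an irrational isometry into Ω. This completes Theorem A. Mok slices are rational, so it also proves that $n_0$ is optimal for $III_r$ and $I_{2,s}$.

**Polynomial isometries that are not Mok slices.** Let $p\ge3$ and $3\le n\le s$. Consider
$$F(\zeta,v)=\begin{pmatrix}0&v\\0&\zeta v\\ \vdots&\vdots\\0&\zeta^{p-2}v\\ \zeta&\zeta^{p-1}v\end{pmatrix},$$
with zero columns added to give a $p\times s$ matrix. With $t=|\zeta|^2$, condition (1) reduces to
$$1+t+\dots+t^{p-2}+\frac{t^{p-1}}{1-t}=\frac1{1-t}.$$
So $F$ is a polynomial isometry of degree $p$ into $I_{p,s}$.

For generic $z,z'$, the matrix $F(z)-F(z')$ has rank three. Two points of a cone $q+C$ differ by a matrix of rank at most two, so $F$ is not a Mok slice. Together with the irrational examples, this proves that $n_0=s+1$ is optimal for $3\le p\le s$, and completes Theorem B.

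The standard inclusion $I_{3,m-3}\subset II_m$ preserves $h$ and Jordan ranks. For $m\ge6$ it therefore gives isometries $\mathbb B^{m-3}\to II_m$ that are not Mok slices. So the optimal threshold in type II lies between $m-2$ and $m+2$.
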